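\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}\newcommand{\im}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\err}{err}
\numberwithin{equation}{section}

\begin{document}
\title{Three-frequency and weakly mixing localized solutions of discrete NLS with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
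We show that small solutions of the discrete nonlinear Schr\"odinger equation on $\Z$ need not become almost periodic. For a potential with three eigenvalues and a smooth nonlinearity which agrees with $|u|^{2p}u$ to infinite order at zero, we construct arbitrarily small, exponentially localized solutions of two kinds. The first are quasi-periodic with three independent frequencies, whose harmonics are dense in the continuous spectrum. The second are weakly mixing. We also prove that two distinct exponentially localized solutions never approach each other exponentially fast.
\end{abstract}

\section{Introduction}

We study the discrete nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{nls}
\im\partial_tu=Hu+g(|u|^2)u,\qquad u:\R\times\Z\to\C.
\end{equation}
Here $H=-\Delta+V$, $(\Delta u)(n)=u(n+1)-2u(n)+u(n-1)$, $V$ is real and bounded, and $g\in C^\infty([0,\infty);\R)$ satisfies $g(0)=0$. The $l^2$ norm is conserved, so solutions are global. For decaying $V$ the essential spectrum of $H$ is $[0,4]$, and $H$ is called generic if neither $0$ nor $4$ is a resonance. We write $e_j$ for the eigenvalues and $\phi_j$ for the real normalized eigenfunctions.

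Our question is what remains of a small solution after its dispersive part has left. For NLS on $\R^3$, under the Fermi Golden Rule, only a standing wave remains \cite{TY,SW,CM}. The reason is that two frequencies generate harmonics in the continuous spectrum, and these radiate \cite{Sigal}. On the lattice, the harmonics of two frequencies can miss $[0,4]$. Maeda \cite{M1} proved that if $g(s)=s^3$ and $H$ is generic with two eigenvalues of this kind, then every small solution splits into a two-frequency solution and a free wave.

The harmonics of three independent frequencies are dense in $\R$. Maeda therefore conjectured \cite{M1,M2}, for polynomial $g$, that there are no quasi-periodic solutions close to $z_1\phi_1+z_2\phi_2+z_3\phi_3$. The same argument lies behind the general belief that localized solutions of nonintegrable lattices with continuous spectrum cannot have dense harmonics (see \cite{Flach} and \cite[Section 7]{EJ}). A much weaker expectation is that a localized solution is at least almost periodic in time. For NLS this is the ``petite conjecture'' of Soffer \cite{Soffer}.

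We show that both expectations fail for DNLS with smooth nonlinearities. They fail in every neighborhood of the origin, for a nonlinearity with the same Taylor series as the pure power.

The following notation is used throughout.
\begin{itemize}
\item $\langle u,v\rangle=\Re\sum_nu(n)\overline{v(n)}$, and $\mathbf 1_n$ is the unit vector at the site $n$.
\item $\|u\|_{l_e^b}^2=\sum_ne^{2b|n|}|u(n)|^2$ and $\|V\|_{l^{1,1}}=\sum_n(1+|n|)|V(n)|$.
\item $\T=\R/2\pi\Z$, and $\|\cdot\|_{k,b}$ is the norm of $C^k(\T;l_e^b)$. We drop $b$ when it is clear.
\item $f^*(x)=\overline{f(-x)}$. Linear maps and derivatives are understood over $\R$.
\end{itemize}

\begin{definition}
An \emph{invariant torus} of \eqref{nls} is a smooth embedding $Y:\T^2\to l_e^a$, $a>0$, together with $\omega\in\R$ and a smooth flow $S^t$ on $\T^2$, such that
\begin{equation}\label{sol}
u(t)=e^{-\im\omega t}Y(S^t\theta)
\end{equation}
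solves \eqref{nls} for every $\theta=(\theta_2,\theta_3)$. The torus is \emph{quasi-periodic} if $S^t\theta=\theta+t(\nu_2,\nu_3)$ with $\omega,\nu_2,\nu_3$ rationally independent. It is \emph{weakly mixing} if $S^t$ is minimal and uniquely ergodic, $S^t$ has no nonconstant $L^2$ eigenfunction, and $|Y(\theta)(0)|$ is not constant.
\end{definition}

Our main result is the following. The power in \cite{M1} is $p=3$.

\begin{theorem}\label{thm1}
Let $p\in\N$. There exist a potential $V$ supported in $\{-1,0,1\}$ and $g\in C^\infty([0,\infty))$ with the following properties.
\begin{enumerate}
\item $H$ is generic and has exactly three eigenvalues.
\item $g(s)-s^p$ has compact support and vanishes to infinite order at $s=0$, and $g'>0$ on $(0,\infty)$.
\item Equation \eqref{nls} has invariant tori $Y_i$, $i\in\N$, which are quasi-periodic for odd $i$ and weakly mixing for even $i$. For some $a,r_2,r_3>0$ and $\epsilon_i\downarrow0$,
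\begin{equation}\label{shape}
\epsilon_i^{-1}Y_i\to\phi_1+r_2e^{-\im\theta_2}\phi_2+r_3e^{-\im\theta_3}\phi_3\quad\text{in }C^1(\T^2;l_e^a).
\end{equation}
\end{enumerate}
\end{theorem}

Thus soliton resolution fails for small data, even if every almost periodic function is accepted as a soliton.

\begin{corollary}\label{cor1}
Let $u$ be a solution \eqref{sol} on a weakly mixing torus. Then $u$ cannot be written as $e^{\im\lambda(t)}\Psi(t)+v(t)$ with $\lambda$ real, $\Psi:\R\to l^2$ almost periodic, and $v(t,n)\to0$ for each $n$ as $t\to\infty$.
\end{corollary}

In Theorem \ref{thm1} the differences of the eigenvalues are commensurable. If closeness to the pure power is measured in $C^k$, no such relation is needed.

\begin{theorem}\label{thm2}
Let $p,k\in\N$. For every $V$ in some nonempty open subset of $l^{1,1}$, the operator $H$ has at least three eigenvalues and the following holds. There are $g_i$ with $g_i-s^p\in C_c^\infty((0,\infty))$ and $\|g_i-s^p\|_{C^k}\to0$ such that \eqref{nls} with $g=g_i$ has an invariant torus $Y_i$. These tori are as in part 3 of Theorem \ref{thm1}.
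\end{theorem}

The potential can also be removed.

\begin{corollary}\label{cor2}
Let $V=0$ and $p\in\N$. For each of the two kinds of tori there is $g$ with $g-s^p\in C_c^\infty((0,\infty))$ such that \eqref{nls} has a torus of that kind. Moreover, $g'>0$ at every positive value taken by $|u(t,n)|^2$ on the torus.
\end{corollary}

Our last result limits how irregular a localized motion can be. It applies to solutions of any size and includes the pure powers.

\begin{theorem}\label{thm3}
Let $a,\mu>0$, $|V(n)|\lesssim e^{-a|n|}$, and $g\in C^1$ with $g(0)=0$. Let $u_1,u_2\in L^\infty(\R;l_e^a)$ solve \eqref{nls}. If $\|u_1(t)-u_2(t)\|_{l^2}\lesssim e^{\mu t}$ for $t\le0$, then $u_1=u_2$.
\end{theorem}

In particular, no bounded subset of $l_e^a$ contains a horseshoe.

\begin{remark}
The nonlinearities we construct are not analytic, and the tori form a sequence rather than an open family. We do not decide the conjecture of \cite{M1} for $g(s)=s^3$ exactly, nor the petite conjecture on $\R^d$. Theorem \ref{thm1} does show that no argument based only on the Taylor series of $g$ can exclude three-frequency solutions for all potentials.
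\end{remark}

\begin{remark}
If $g$ were constant on the range of $|u(\cdot,n)|^2$ for every $n$, then $u$ would solve a linear equation, and many frequencies would be easy to produce. The condition $g'>0$ rules this out.
\end{remark}

Let us compare with earlier work. Small solutions of DNLS with one eigenvalue were treated in \cite{CT,KPS}, and with two eigenvalues in \cite{M1,M2}. Large two-frequency solutions exist near the anticontinuous limit \cite{MA,JA}. More generally, each continuous symmetry allows one extra frequency \cite{BV}. In all these solutions the harmonics avoid the continuous spectrum. KAM methods give more frequencies in lattices where no linear wave propagates, because the coupling is purely nonlinear \cite{Yuan}, the potential is random \cite{BW}, or the background is hyperbolic \cite{FLS}. The integrable Ablowitz--Ladik lattice has explicit quasi-periodic solutions \cite{CBG}. For \eqref{nls} with decaying $V$ and $g'>0$, we know of no published example with three independent frequencies or with weak mixing.

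We treat the nonlinearity as an unknown. This point of view was used for travelling waves in \cite{FZK}, and it resembles the use of counterterms in KAM theory \cite{Moser}. The difficulty here is that one function of one variable must remove the radiation from a two-dimensional torus. This is possible because the resonant harmonics fill only a strip in $\Z^2$.

Suppose that $|u(t,n)|^2$ has a turning point in $t$ at the level $\sigma$. A change of $g$ near $\sigma$ acts as a kick on the phase of $u(n)$, and the strength of the kick is the Abel transform of the change, evaluated at $\sigma$. We arrange that different sites have different levels. Different passages around the torus also have different levels, unless time reversal exchanges them. The kicks can then be chosen independently, and finitely many sites suffice to solve the linearized invariance equation. No small divisors occur, so we may prescribe the motion on the torus. For weak mixing we prescribe a time change of a Liouville flow, as in Shklover \cite{Shklover}.

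Section \ref{sec:app} constructs the potential and approximate tori, and states the correction result, Proposition \ref{prop}. Section \ref{sec:lin} solves two linear problems, and Section \ref{sec:cor} proves Proposition \ref{prop}. Theorems \ref{thm1} and \ref{thm2} and the corollaries are proved in Section \ref{sec:main}, and Theorem \ref{thm3} in Section \ref{sec:rig}. The appendices contain the proofs of two classical lemmas.

\section{Approximate tori}\label{sec:app}

\begin{lemma}\label{lem:V}
Let $q\ge7$ be an integer. For all large $\Lambda$ there is $V_0$ supported in $\{-1,0,1\}$ such that $H_0=-\Delta+V_0$ is generic and its eigenvalues are exactly
\[
e_1=2-(q+\tfrac14)\Lambda,\qquad e_2=e_1+\Lambda,\qquad e_3=e_1+q\Lambda .
\]
The eigenfunctions vanish nowhere, and the numbers $\phi_1(n)^2$, $n\in\Z$, are distinct. As $\Lambda\to\infty$, $(\phi_1,\phi_2,\phi_3)\to(\mathbf 1_0,\mathbf 1_{-1},\mathbf 1_1)$ in $l^2$.
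\end{lemma}

\begin{proof}
Put $V_0=\Lambda v$, so that $\Lambda^{-1}(H_0-2)=v-\Lambda^{-1}(\Delta+2)$. Let $(v(0),v(-1),v(1))$ be close to $(-q-\frac14,-q+\frac34,-\frac14)$. At $\Lambda^{-1}=0$ these three values are simple isolated eigenvalues. The implicit function theorem gives $v$ with the required eigenvalues, and the eigenfunctions converge. There are no other eigenvalues because $V_0\le0$ has rank three.

The solution of $H_0u=0$ which equals $1$ for $n\ge1$ has $|u(-1)|\sim\Lambda^2$ and $|u(-2)|\sim\Lambda^3$, so it is unbounded. The same argument works at the energy $4$. Hence $H_0$ is generic.

For $n\ge1$ we have $\phi_j(\pm n)=\mu_j^{n-1}\phi_j(\pm1)$ with $0<\mu_j\lesssim\Lambda^{-1}$. Thus $\phi_j(\pm1)\neq0$, and
\[
\phi_j(0)=(2+V_0(\pm1)-e_j-\mu_j)\phi_j(\pm1).
\]
For at least one sign the factor has modulus $\sim\Lambda$, so $\phi_j(0)\ne0$. For $j=1$ it is $(1+o(1))\Lambda$ at $-1$ and $(q+o(1))\Lambda$ at $1$. Therefore $\phi_1(0)>\phi_1(-1)>\phi_1(1)>\phi_1(-2)>\phi_1(2)>\dots>0$.
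\end{proof}

Fix $q\ge\max(7,p+2)$. Then fix $\Lambda>8$ so large that Lemma \ref{lem:V} applies and
\begin{equation}\label{twist}
(q-1)\sum_n\phi_1^{2p+2}+(p+1)\sum_n\phi_1^{2p}(\phi_3^2-q\phi_2^2)\ne0 .
\end{equation}
This is possible since the left side tends to $q-1$. From now on $e_j,\phi_j$ refer to $H_0$. Set
\[
A_0=H_0-e_1,\qquad T=\frac{2\pi}{e_3-e_1},\qquad\alpha_0=T(e_2-e_1)=\frac{2\pi}q .
\]
Let $\Pi$ be the orthogonal projection onto $\C\phi_1+\C\phi_3$, and let
\[
Pv=v-\langle v,\phi_1\rangle\phi_1-\langle v,\phi_3\rangle\phi_3=(1-\Pi)\Re v+\im\Im v .
\]
The set $e_1+\frac12\Lambda\Z$ misses $[0,4]$. Hence $\sin(TA_0)+\Pi$ is invertible on $l^2$. So are the operators $H_0-\lambda+\Pi_\lambda$, uniformly for $\lambda\in e_1+\Lambda\Z$, where $\Pi_\lambda$ is the projection onto $\ker(H_0-\lambda)$. Conjugation by $e^{3a|n|}$ changes $H_0$ and these projections by $O(a)$. We fix $a>0$ so small that $\phi_j\in l_e^{3a}$ and all these operators are invertible on $l_e^{3a}$.

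We describe a torus by a closed curve $y$ in it, a rotation angle $\alpha$ and a return time $\tau$. For small $r_2,r_3>0$ put
\[
y^0(x)=\phi_1+r_2e^{-\im x}\phi_2+r_3\phi_3 .
\]
We also fix the number of derivatives $d=20$.

\begin{definition}
A \emph{datum} is $X=(V,\omega,\alpha,\tau,g,y)$, where $V\in l^\infty$ is real, $\omega,\alpha\in\R$, $\tau\in C^\infty(\T;\R)$ is even, $g\in C^\infty([0,4];\R)$ has $g(0)=0$, and $y=y^*\in C^\infty(\T;l_e^a)$. We only use data for which
\[
\dist X=\|V-V_0\|_{l^\infty}+|\omega-e_1|+|\alpha-\alpha_0|+\|\tau-T\|_{C^d}+\|g\|_{C^d}+\|y-y^0\|_{d,a}
\]
is small. Let $A=H-\omega$, and let $\Phi^t$ be the flow of $\im\dot v=Av+g(|v|^2)v$ on $\{\|v\|_{l^2}<2\}$. It conserves
\[
Q(v)=\tfrac12\|v\|_{l^2}^2,\qquad E(v)=\tfrac12\langle Hv,v\rangle+\tfrac12\sum_n\int_0^{|v(n)|^2}g(s)\,ds .
\]
Writing $f_\pm(x)=f(x\pm\alpha/2)$, we set
\begin{gather*}
D(x)=e^{\im\tau(x)A/2}\big(\Phi^{\tau(x)}(y_-(x))-y_+(x)\big),\\
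\err X=\|D\|_{1,2a}+\|\partial_xQ(y)\|_{C^0}+\|\partial_xE(y)\|_{C^0}.
\end{gather*}
The datum is \emph{exact} if $\err X=0$. A set of data is \emph{bounded} if $\|\tau\|_{C^k}$, $\|g\|_{C^k}$, $\|y\|_{k,a}$ and $\|D\|_{k,2a}$ are bounded on it for each $k$.
\end{definition}

The reference datum $X^0=(V_0,e_1,\alpha_0,T,0,y^0)$ is exact. The next proposition is the core of the paper. It leaves $\omega,\alpha,\tau$ unchanged and puts no arithmetic condition on them.

\begin{proposition}\label{prop}
There exist arbitrarily small $r_2,r_3>0$, and $\delta,s_0>0$, with the following property. Let $X$ belong to a bounded set of data with $\dist X<\delta$. If $\err X$ is small enough, there is an exact datum $(V,\omega,\alpha,\tau,\tilde g,\tilde y)$ such that $\tilde g-g$ is supported in $[s_0,3]$ and
\[
\|\tilde g-g\|_{C^k}+\|\tilde y-y\|_{k,a}\le C_k(\err X)^{1/4}\quad\text{for all }k .
\]
The smallness threshold and the $C_k$ are uniform on the bounded set.
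\end{proposition}

Data with small error come from a Lindstedt series.

\begin{lemma}\label{lem:app}
Let $r_2,r_3>0$ be small. For every $K\in\N$ and small $\varepsilon>0$ there is a datum $X_\varepsilon=(V_0,\omega,\alpha,\tau,\varepsilon s^p,y)$ with $\tau$ constant and $\err X_\varepsilon\lesssim\varepsilon^K$. As $\varepsilon\to0$ it converges to $X^0$, with $y\to y^0$ in $C^\infty(\T;l_e^{3a})$.

If $q>(p+1)(2pK+1)$, the same holds for every $V$ close to $V_0$ in $l^\infty$, with $X^0$ formed from the eigenvalues and eigenfunctions of $-\Delta+V$.
\end{lemma}

\begin{proof}
We work with finite sums $U(\theta)=\sum U_me^{-\im m\cdot\theta}$ on $\T^3$, where $m_1+m_2+m_3=1$ and $U_m\in l_e^{3a}$ is real. We look for $U$ and $\boldsymbol\omega\in\R^3$, polynomial in $\varepsilon$, such that
\begin{equation}\label{formal}
\im\boldsymbol\omega\cdot\partial_\theta U-H_0U-\varepsilon|U|^{2p}U=O(\varepsilon^{K+1}).
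\end{equation}
Put $\mathbf e=(e_1,e_2,e_3)$ and $\mathbf k=(q-1,-q,1)$. The integer vectors with sum zero which are orthogonal to $\mathbf e$ are the multiples of $\mathbf k$. So the kernel of $\mathcal H=\im\mathbf e\cdot\partial_\theta-H_0$ consists of the functions
\[
U[z]=\sum_jz_j(\mathbf k\cdot\theta)e^{-\im\theta_j}\phi_j,
\]
where $z_j=z_j^*$ are trigonometric polynomials. Let $\mathcal P$ be the orthogonal projection onto this kernel. By the choice of $a$, the equation $\mathcal HU=f$ is solvable whenever $\mathcal Pf=0$. Since $\sum|k_j|=2q>2p+2$,
\[
\mathcal P\big(|U[z]|^{2p}U[z]\big)=\sum_j\Omega_j(|z_1|^2,|z_2|^2,|z_3|^2)z_je^{-\im\theta_j}\phi_j
\]
with real polynomials $\Omega_j$. Let $r=(1,r_2,r_3)$ and $\boldsymbol\omega^1=\Omega(1,r_2^2,r_3^2)$. The left side of \eqref{twist} is $\mathbf k\cdot\Omega(1,0,0)$, so $\mathbf k\cdot\boldsymbol\omega^1\ne0$.

With $\boldsymbol\omega=\mathbf e+\varepsilon\boldsymbol\omega^1$ we can choose $U=U[r]+\varepsilon U^1$ so that the left side of \eqref{formal} is $O(\varepsilon^2)$. Suppose it is $\varepsilon^{k+1}f+O(\varepsilon^{k+2})$ with $k\ge1$, and write $\mathcal Pf=U[f_1,f_2,f_3]$. Add $\varepsilon^kU[z]+\varepsilon^{k+1}\tilde U$ to $U$, and $\varepsilon^{k+1}\tilde{\boldsymbol\omega}$ to $\boldsymbol\omega$. The new term of order $k+1$ can be removed by $\tilde U$ provided that
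\[
\im(\mathbf k\cdot\boldsymbol\omega^1)z_j'-\sum_lc_{jl}\Re z_l+r_j\tilde\omega_j+f_j=0,\qquad c_{jl}=2r_jr_l\partial_l\Omega_j\in\R .
\]
Here $\Im f_j$ is odd, so the imaginary part is solved by an even $\Re z_j$. We then choose $\tilde\omega_j$ to cancel the mean of the real part, and solve for an odd $\Im z_j$. This proves \eqref{formal} by induction.

Set $y(x)=U(0,x,0)$, $\omega=\omega_1$, $\tau=2\pi/(\omega_3-\omega_1)$ and $\alpha=\tau(\omega_2-\omega_1)$. Gronwall's inequality gives $\|D\|_{1,2a}\lesssim\varepsilon^{K+1}$. By \eqref{formal}, $\boldsymbol\omega\cdot\partial_\theta$ applied to $Q(U)$ or $E(U)$ is $O(\varepsilon^{K+1})$. These two functions have finitely many Fourier modes $m$, all with sum zero, and $|m\cdot\boldsymbol\omega|\gtrsim\varepsilon$ for $m\ne0$. Hence $\err X_\varepsilon\lesssim\varepsilon^K$.

If $q>(p+1)(2pK+1)$, the $f_j$ are constants and we take $z=0$ at each step. Then $U$ has degree at most $2pK+1$, and $Q(U)$, $E(U)$ have degree less than $2q$, so the relation $\mathbf k\cdot\mathbf e=0$ is never met. The construction then uses only the simplicity of the $e_j$ and the invertibility of finitely many operators and numbers. These properties persist for $V$ close to $V_0$.
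\end{proof}

\section{Linear estimates}\label{sec:lin}

Let $X$ belong to a bounded set of data with $\dist X$ small. The linear part of $D$ is
\[
\mathcal L\eta=e^{-\im\tau A/2}\eta_--e^{\im\tau A/2}\eta_+ .
\]
Let $\mathcal L_0$ be the same operator with $TA_0$ in place of $\tau A$. Both satisfy $(\mathcal L\eta)^*=-\mathcal L\eta^*$. The letter $c$ denotes constants depending only on $V_0$ and $a$. Constants implicit in $\lesssim$ may depend on $k$ and on the bounded set.

We need to keep track of the top order derivative. Let $1\le B_0\le B_1\le\cdots$ satisfy $B_1\le2$ and $B_j\lesssim B_k^{j/k}$ for $j\le k$. In Lemmas \ref{lem:ext} and \ref{lem:kick} one may take $B_k=1$.

\begin{definition}
A linear operator $R$ on smooth vector valued functions on $\T$ has \emph{size} $b$ if, for all $k\ge0$,
\[
\|\partial_x^kRf\|_0\le b\|\partial_x^kf\|_0+C_k\sum_{j<k}B_{k-j}\|f\|_j .
\]
\end{definition}

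Translations and $f\mapsto f^*$ have size $1$. Multiplication by an operator valued function $m$ with $\|m\|_{C^k}\lesssim B_k$ has size $\|m\|_{C^0}$. Sizes add under sums, and they multiply under composition because $B_iB_j\lesssim B_{i+j}$.

\begin{lemma}\label{lem:size}
An operator $R$ of bounded size satisfies $\|Rf\|_k\lesssim\|f\|_k+B_k\|f\|_0$. If $R$ has size $1/2$, then $1+R$ is invertible and its inverse satisfies the same estimate.
\end{lemma}

\begin{proof}
For $j<k$, interpolation gives $B_{k-j}\|f\|_j\lesssim(B_k\|f\|_0)^{1-j/k}\|f\|_k^{j/k}$. This proves the first claim. If $R$ has size $1/2$, Young's inequality gives $\|\partial_x^kRf\|_0\le\frac58\|\partial_x^kf\|_0+C_k'B_k\|f\|_0$. So $R$ has norm at most $5/8$ for the norm $\|\partial_x^kf\|_0+8C_k'B_k\|f\|_0$, and we sum the Neumann series.
\end{proof}

The first linear problem removes the radiation near spatial infinity. The solution decays more slowly than the source, but the remainder decays faster.

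\begin{lemma}\label{lem:ext}
There are operators $\mathcal G$ and $\mathcal E$ of size $c$, from $C^\infty(\T;l_e^{2a})$ to $C^\infty(\T;l_e^a)$ and $C^\infty(\T;l_e^{3a})$ respectively, with $\mathcal L\mathcal G=1+\mathcal E$. If $f^*=-f$, then $(\mathcal Gf)^*=\mathcal Gf$ and $(\mathcal Ef)^*=-\mathcal Ef$.
\end{lemma}

\begin{proof}
For $\lambda\in\R$ define $\beta\ge0$ by $\cosh\beta=\max(1,|1-\lambda/2|)$. The resolvent $R_0=(-\Delta-\lambda)^{-1}$ is uniformly bounded on $l_e^a$ for $\beta\ge5a/4$. Let $\mathsf U_k$ be the Chebyshev polynomials of the second kind, and set
\[
(R_1f)(n)=-\sum_m\mathsf U_{|m-n|-1}(1-\lambda/2)f(m),
\]
where the sum is over $m>n$ if $n\ge1$, and over $m<n$ if $n\le0$. Since $|\mathsf U_{k-1}|\le ke^{\beta k}$, the operator $R_1$ is bounded on $l_e^{2a}$ and smooth in $\lambda$ for $\beta<2a$. The recurrence for $\mathsf U_k$ gives $(-\Delta-\lambda)R_1f=f$ outside $\{0,1\}$.

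Take a smooth $\chi(\lambda)$ equal to $1$ for $\beta\le5a/4$ and to $0$ for $\beta\ge7a/4$. The potential $V'=V-V_0$ is small, so we may define
\[
\hat G(\lambda)=\chi R_1(1+V'R_1)^{-1}+(1-\chi)R_0(1+V'R_0)^{-1}:l_e^{2a}\to l_e^a .
\]
Then $\partial_\lambda^k\hat G=O((1+|\lambda|)^{-k-1})$. Also, $(-\Delta+V'-\lambda)\hat G-1$ is smooth and compactly supported in $\lambda$, and its range is supported in $\{0,1\}$. Put
\[
G(t)=\frac{e^{\im\omega t}}{2\pi\im}\int e^{-\im\lambda t}\hat G(\lambda)\,d\lambda .
\]
Then $t^kG$ is bounded for $k\ge1$, and $(\partial_t+\im(A-V_0))G$ is the Dirac mass $\delta_0$ plus a Schwartz function. So $G$ is smooth apart from a jump at $0$, and all its derivatives decay rapidly. Moreover
\[
(\partial_t+\im A)G=\delta_0+\Gamma(t),
\]
where $\Gamma$ has the same properties and its range is supported in $\{-1,0,1\}$.

Define $t_j(x)$, $j\in\Z$, by $t_0=0$ and $2(t_{j+1}-t_j)=\tau(x+j\alpha)+\tau(x+(j+1)\alpha)$. Set
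\[
W(t,x)=-\sum_jG(t-t_j(x))f(x+j\alpha),\qquad(\mathcal Gf)_-(x)=W(-\tau(x)/2,x).
\]
Since $W(t,x+\alpha)=W(t+t_1(x),x)$, we have $(\mathcal Gf)_+(x)=W(\tau(x)/2,x)$. Integrating $\partial_t(e^{\im tA}W)$ over $|t|\le\tau/2$ gives $\mathcal L\mathcal Gf=f+\mathcal Ef$, with
\[
\mathcal Ef(x)=\sum_j\int_{-\tau(x)/2}^{\tau(x)/2}e^{\im tA}\Gamma(t-t_j(x))\,dt\ f(x+j\alpha).
\]
We have $|t_j|\ge|j|T/2$ and $|\partial_x^kt_j|\lesssim|j|$. The jump is met only inside the integral with $j=0$, at the fixed point $t=0$. So both operators are sums of translations whose coefficients are smooth in $x$ and decay rapidly in $j$, with all derivatives. Hence they have size $c$.

Finally, we obtain the symmetries by replacing $\mathcal Gf$ with $\frac12(\mathcal Gf-(\mathcal Gf^*)^*)$ and $\mathcal Ef$ with $\frac12(\mathcal Ef+(\mathcal Ef^*)^*)$.
\end{proof}

The second linear problem removes a source by real kicks $\kappa$. The projection $P$ reflects the conservation of $Q$ and $E$.

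\begin{lemma}\label{lem:kick}
There is $x_0\in(0,\pi/4)$, depending only on $q$, with the following property. Let $f,m\in C^\infty(\T;l_e^{3a})$ satisfy
\begin{equation}\label{target}
f=Pf=-f^*,\qquad m=(1-P)m=m^* .
\end{equation}
Then there are $\eta=\eta^*$ and a real even $\kappa$, vanishing within distance $2x_0$ of $\pi\Z$, such that
\[
P(\mathcal L_0\eta-\im\kappa)=f,\qquad(1-P)\eta=m .
\]
The map $(f,m)\mapsto(\eta,\kappa)$ is linear and has size $c$ in $l_e^{3a}$.
\end{lemma}

\begin{proof}
Let $\mathcal Uh=e^{-\im TA_0}h(\cdot-\alpha)$. Then $h-\mathcal Uh=\mathcal L_0(-e^{-\im TA_0/2}h_-)$, so $h$ and $\mathcal Uh$ agree modulo the range of $\mathcal L_0$.

Put $\Sigma=\{0,\alpha_0\}+\pi\Z$. Since $3\alpha_0<\pi$, the sets $\Sigma$ and $\Sigma+2\alpha_0$ are disjoint. Take a cutoff $\psi$ equal to $1$ near $\Sigma$ and supported close to $\Sigma$. For $\alpha$ near $\alpha_0$, the function $f_1=(1-\psi)f+\mathcal U^2(\psi f)$ vanishes on a fixed neighborhood of $\Sigma$. Define
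\begin{gather*}
\kappa_2=-(\sin(TA_0)+\Pi)^{-1}(1-\Pi)\Re f_1,\\
\kappa_1=-\Im f_1-\cos(TA_0)\kappa_2,\qquad\kappa=\kappa_1+\kappa_2(\cdot+\alpha).
\end{gather*}
Then $\kappa$ is real and vanishes near $\pi\Z$, and
\[
Pf_1=-\im\kappa_1-\im e^{-\im TA_0}\kappa_2=-\im\kappa_1+\mathcal U(-\im\kappa_2(\cdot+\alpha)).
\]
Therefore $f=\mathcal L_0\eta_1-\im\kappa+(1-P)f_1$ with an explicit $\eta_1$. The operators $e^{\pm\im TA_0/2}$ fix $\phi_1$ and send $\phi_3$ to $-\phi_3$, so they commute with $P$. Thus $\eta=P\eta_1+m$ and $\kappa$ solve both equations. By \eqref{target} so do $\eta^*$ and $\kappa^*$, and we take the averages. Only finitely many cutoffs, translations, reflections and fixed bounded operators were used, which gives the size.
\end{proof}

\section{Correction of the nonlinearity}\label{sec:cor}

We now prove Proposition \ref{prop}. We shall choose an integer $M\ge1$, then $r_3$, then $r_2$, and finally $\delta$. Constants $C$ may depend on $M$ and $r_3$, but not on $r_2$. The symbol $o(1)$ denotes a quantity which tends to $0$ with $\delta$ when $M,r_3,r_2$ are fixed. Neither depends on the bounded set of data. Constants in $\lesssim$ may depend on all of these choices.

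For the reference datum, the solution starting from $y^0_-(x)$ at $t=-T/2$ is
\begin{equation}\label{ref}
v^0(t,x)=\phi_1+r_2e^{-\im(x+\Lambda t)}\phi_2-r_3e^{-2\pi\im t/T}\phi_3 .
\end{equation}
Let $\rho_n^0(t)$ be the value of $|v^0(t,x)(n)|^2$ at $r_2=0$, and let $z_n=\phi_1(n)-r_3\phi_3(n)$. By Lemma \ref{lem:V}, for $r_3$ small and $|n|\le M$ the range of $\rho_n^0$ has positive distance from $0$ and from the union of the other ranges. The function $\rho_n^0$ is a nonconstant affine function of $\cos(2\pi t/T)$, with $\rho_n^0(0)=z_n^2$.

For $|n|\le M$ choose disjoint compact intervals $J_n\subset(0,3)$ centered at $z_n^2$. We take them so short that $J_n$ has positive distance from $\rho_n^0([T/8,T/2])$ and from the union of the other ranges. Choose $\chi_n\in C_c^\infty(J_n)$ equal to $1$ near $z_n^2$, and let $s_0=\min\bigcup J_n$.

The unknown is $w=(\xi,\eta,\gamma)$. Here $\xi=-\xi^*$ and $\eta=\eta^*$ lie in $C^\infty(\T;l_e^{2a})$, and $\gamma=(\gamma_n)_{|n|\le M}$ consists of real functions on $\R$ which are bounded with all derivatives. We write $|w|_k$ for the $C^k$ norm and always assume $|w|_d\le\delta$. Set
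\[
y^w=y+\mathcal G\xi+\eta,\qquad g^w=g+\sum_{|n|\le M}\chi_n\gamma_n .
\]
Let $\Phi_w$ and $D^w$ belong to the datum $X^w=(V,\omega,\alpha,\tau,g^w,y^w)$, and put $v(t,x)=\Phi_w^{t+\tau/2}(y^w_-)$ for $|t|\le\tau/2$. Then $v=v^0+o(1)$ in $C^{10}$. So for small $r_2$ and $\delta$, only the site $n$ has its squared modulus in $J_n$, and only for $|t|<T/8$. By Duhamel's formula,
\[
D^w=\mathcal Ly^w+\mathcal N^w,\qquad\mathcal N^w=-\im\int_{-\tau/2}^{\tau/2}e^{\im tA}g^w(|v|^2)v\,dt .
\]
Since $g^w(0)=0$, the map $v\mapsto g^w(|v|^2)v$ is smooth from $l_e^a$ to $l_e^{3a}$. Hence
\begin{equation}\label{Dw}
D^w=D+\xi+\mathcal E\xi+\mathcal L\eta+\mathcal N^w-\mathcal N^0\in C^\infty(\T;l_e^{2a}).
\end{equation}

With $Q$ and $E$ belonging to the original datum $X$, put
\[
I=\frac{e_3Q-E}{e_3-e_1}\,\phi_1+\frac{E-e_1Q}{r_3(e_3-e_1)}\,\phi_3 .
\]
For $V=V_0$ and $g=0$ we have $I'(\phi_1+r_3\phi_3)=1-P$. Therefore, as operators from $l^2$ to $l_e^{3a}$,
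\begin{equation}\label{I}
\|I'(u)-(1-P)\|\le Cr_2+o(1)\quad\text{if }\|u-\phi_1-r_3\phi_3\|_{l^2}\le2r_2 .
\end{equation}
Take $\vartheta\in C^\infty(\T;[0,1])$ supported in $[-x_0,\pi+x_0]$ with $\vartheta(x)+\vartheta(-x)=1$. Define
\[
F(w)=\Big(P\big(\vartheta D^w-(\vartheta D^w)^*\big),\ I(y^w)-I(y(0))\Big).
\]
The pair $F(w)$ takes values in $l_e^{2a}$ and satisfies \eqref{target}, and $\|F(0)\|_1\lesssim\err X$.

\begin{lemma}\label{lem:exact}
Let $r_2$ and $\delta$ be small. If $F(w)=0$, then $X^w$ is exact.
\end{lemma}

\begin{proof}
Fix $x$ and put $\hat y=\Phi_w^\tau(y_-^w)$. All norms are in $l^2$. We have $\overline{\Phi_w^t(u)}=\Phi_w^{-t}(\bar u)$, $\tau$ is even and $(y^w)^*=y^w$. Hence
\[
-(D^w)^*=e^{-\im\tau A/2}\big(\Phi_w^{-\tau}(\hat y)-\Phi_w^{-\tau}(y_+^w)\big)=D^w+o(1)\|D^w\|,
\]
because $(\Phi_w^{-\tau})'=e^{\im\tau A}+o(1)$. So the first component of $F(w)=0$ gives $\|PD^w\|\le o(1)\|D^w\|$.

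The points $y_\pm^w$ and $\hat y$ lie in the ball in \eqref{I}. On this ball no $|u(n)|^2$ meets $\bigcup J_{n'}$, so the energies of $X$ and $X^w$ differ there by a constant. Thus $I(\hat y)=I(y_-^w)$. The second component of $F(w)=0$ gives $I(y_-^w)=I(y_+^w)$. By \eqref{I},
\[
\|(1-P)(\hat y-y_+^w)\|\le(Cr_2+o(1))\|D^w\| .
\]
Since $e^{\im\tau A/2}=e^{\im TA_0/2}+o(1)$, the same bound holds for $(1-P)D^w$. Hence $D^w=0$. The mass and the energy are constant on $y^w$ because $I(y^w)$ is.
\end{proof}

Put $B_k=1+|w|_{k+d-1}$. By interpolation these numbers satisfy the conditions of Section \ref{sec:lin}. We call a function \emph{tame} if its $C^k$ norm is $\lesssim B_k$ for all $k$. We use the standard estimates for products, compositions, and inverse and implicit functions \cite[Part II]{Hamilton}. They bound the $C^k$ norm of the result linearly in the $C^k$ norms of the given functions, provided their $C^1$ norms are bounded and the derivatives being inverted stay away from zero. With Gronwall's inequality, they show that $v$, $\mathcal N^w$ and their first variations with respect to the initial value are tame. By \eqref{Dw}, $F(w)$ is tame. The constructions below use fewer than ten further derivatives, and $d$ was chosen to cover them.

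The next lemma shows that a change of $g$ can produce prescribed kicks.

\begin{lemma}\label{lem:abel}
Let $\kappa$ be as in Lemma \ref{lem:kick}. There is $\dot\gamma$, linear in $\kappa$, such that $\|\dot\gamma\|_{C^k}\lesssim\|\kappa\|_{k+1}+B_{k+1}\|\kappa\|_0$ and
\[
\vartheta\,\partial_\gamma D^w\dot\gamma=-\im\vartheta\,1_{|n|\le M}\,\kappa+\mathcal K\kappa,
\]
where $\mathcal K$ takes values in $C^\infty(\T;l_e^{2a})$ and has size $Cr_2+o(1)$.
\end{lemma}

\begin{proof}
Fix $|n|\le M$ and put $\rho(t,x)=|v(t,x)(n)|^2$. We assume that $\rho_n^0$ has its maximum at $t=0$. The other case follows by reflecting the variable $s$ of $\gamma_n$.

On $|t|\le T/8$ we have $\partial_t^2\rho\le-1/C$, and $\rho(\cdot,x)$ has exactly one critical point $t_*(x)=O(r_2)+o(1)$. By \eqref{ref} the critical value is
\begin{equation}\label{sigma}
\sigma(x)=z_n^2+2r_2z_n\phi_2(n)\cos x+O(r_2^2)+o(1)\quad\text{in }C^1(\T).
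\end{equation}
The tame change of variable
\[
\zeta=(t-t_*)\Big(-\int_0^1(1-s)\,\partial_t^2\rho(t_*+s(t-t_*),x)\,ds\Big)^{1/2}
\]
gives $\rho=\sigma(x)-\zeta^2$. By variation of constants, the contribution of $\dot\gamma_n$ to $\partial_\gamma D^w\dot\gamma$ is
\begin{equation}\label{var}
-\im\int Z(\zeta,x)\,(\chi_n\dot\gamma_n)(\sigma(x)-\zeta^2)\,d\zeta,
\end{equation}
where
\[
Z=\im e^{\im\tau A/2}(\Phi_w^{\tau/2-t})'(v)\big[-\im v(n)\mathbf 1_n\big]\,\partial_\zeta t
\]
is tame with values in $l_e^{2a}$. In the reference case $Z=v^0(n)e^{\im tA_0}\mathbf 1_n\partial_\zeta t$. Hence $Z(0,x)=b_n\mathbf 1_n+O(r_2)+o(1)$, with a real constant $b_n\neq0$ independent of $r_2$.

Since $z_n\phi_2(n)\ne0$, \eqref{sigma} shows that $\sigma$ is a diffeomorphism on $[x_0,\pi-x_0]$. Define $h(\sigma(x))=\kappa(x)(n)$ there, and extend $h$ by zero. Then $h$ is smooth and supported in $\sigma([2x_0,\pi-2x_0])$. By \eqref{sigma} again, $\sigma(x)$ lies outside this set when $x$ is within $x_0$ of $\pi\Z$. Thus
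\begin{equation}\label{h}
h(\sigma(x))=\kappa(x)(n)\ \text{ on }\operatorname{supp}\vartheta,\qquad\|h\|_{C^k}\lesssim\sum_{j\le k}B_{k-j}\|\kappa\|_j .
\end{equation}
Following Abel's inversion formula, we set
\[
\dot\gamma_n(s)=\frac1{\pi b_n}\int_\R h'(s-\zeta_1^2)\,d\zeta_1 .
\]
The bound on $\dot\gamma$ follows from \eqref{h} and interpolation. We have $\dot\gamma_n(s)=0$ for $s\le z_n^2-Cr_2$, while $\sigma\le z_n^2+Cr_2$. So we may drop $\chi_n$ in \eqref{var}, and only $\varrho=\zeta^2+\zeta_1^2\le2Cr_2$ contributes. Let
\[
\bar Z(\varrho,x)=\frac1{2\pi b_n}\int_0^{2\pi}Z(\sqrt\varrho\cos\varphi,x)\,d\varphi .
\]
This function is smooth up to $\varrho=0$, and each derivative in $\varrho$ costs two derivatives in $\zeta$. We use only $\partial_\varrho\bar Z$ and $\partial_\varrho^2\bar Z$, which are tame in $x$ and bounded by $C$. In polar coordinates, the integral in \eqref{var} equals
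\[
\int_0^\infty\bar Z(\varrho,x)h'(\sigma-\varrho)\,d\varrho=\bar Z(0,x)h(\sigma)+\int_0^\infty\partial_\varrho\bar Z(\varrho,x)h(\sigma-\varrho)\,d\varrho .
\]
On $\operatorname{supp}\vartheta$ the first term is $\kappa(x)(n)\mathbf 1_n$, up to an operator of size $Cr_2+o(1)$. The second term is bounded by $Cr_2\|\kappa\|_0$. Apply $\partial_x^k$ to it, with $k\ge1$. The terms containing $h^{(j)}$ with $j<k$ are $\lesssim B_{k-j}\|h\|_{C^j}$. The remaining term is $(\sigma')^k\int\partial_\varrho\bar Z\,h^{(k)}(\sigma-\varrho)\,d\varrho$, and one integration by parts shows that it is $\lesssim\|h\|_{C^{k-1}}$. By \eqref{h}, the second term has size $Cr_2$. Summing over $n$ completes the proof.
\end{proof}

We use the following form of the Nash--Moser theorem for the space of unknowns $w$. It is proved in Appendix \ref{app:NM}.

\begin{lemma}\label{lem:NM}
Let $F$ be a $C^2$ map from $\{|w|_d\le\delta\}$ to a normed space, with $\|F'(w)\dot w\|\le C_0|\dot w|_d$ and $\|F''(w)(\dot w,\dot w)\|\le C_0|\dot w|_d^2$. Suppose that for each $w$ there is $\dot w$ with
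\[
F'(w)\dot w=-F(w),\qquad|\dot w|_0\le C_0\|F(w)\|,\qquad|\dot w|_k\le C_k(1+|w|_{k+d})\ \text{ for all }k .
\]
If $\|F(0)\|$ is small, then $F$ has a zero with $|w|_k\le C_k'\|F(0)\|^{1/4}$ for all $k$. The threshold and the $C_k'$ depend only on $\delta$ and the $C_k$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
We measure $F$ in the norm $\|\cdot\|_{1,2a}$. The bounds on $F'$ and $F''$ follow from \eqref{Dw} and the smooth dependence of the flow on its initial value and on $g^w$. It remains to find a right inverse of $F'(w)$.

Let $(f,m)$ take values in $l_e^{2a}$ and satisfy \eqref{target}. Put $\dot\xi=f$. Apply Lemma \ref{lem:kick} to $(-P\mathcal Ef,\ m-(1-P)\mathcal Gf)$, which takes values in $l_e^{3a}$, and call the result $(\dot\eta,\kappa)$. Take $\dot\gamma$ from Lemma \ref{lem:abel}, and write $L(f,m)=(\dot\xi,\dot\eta,\dot\gamma)$. With $\dot y=\mathcal Gf+\dot\eta$ we have
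\[
P(\mathcal L\mathcal Gf+\mathcal L_0\dot\eta-\im\kappa)=f,\qquad(1-P)\dot y=m .
\]
If $u^*=-u$, then $\vartheta u-(\vartheta u)^*=u$. This applies to $\mathcal L\dot y$ and to $-\im1_{|n|\le M}\kappa$. Therefore $F'(w)L=1+R$, where
\[
R(f,m)=\Big(P\big((\mathcal L-\mathcal L_0)\dot\eta+\im1_{|n|>M}\kappa+N-N^*\big),\ \big(I'(y^w)-(1-P)\big)\dot y\Big)
\]
and $N=\mathcal K\kappa+\vartheta\,\partial_y\mathcal N^w\dot y$.

Multiplication by $1_{|n|>M}$ has norm at most $e^{-aM}$ from $l_e^{3a}$ to $l_e^{2a}$. The operator $\mathcal L-\mathcal L_0$ has size $o(1)$. So does $\partial_y\mathcal N^w$, from $l_e^a$ to $l_e^{2a}$, since $\|g^w\|_{C^1}=o(1)$. Together with \eqref{I} and Lemma \ref{lem:abel}, this shows that $R$ has size
\[
ce^{-aM}+Cr_2+o(1).
\]
We choose $M,r_3,r_2,\delta$, in this order, to make it at most $1/2$.

By Lemma \ref{lem:size} we can set $\dot w=-L(1+R)^{-1}F(w)$. Then $F'(w)\dot w=-F(w)$ and
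\[
|\dot w|_k\lesssim\|F(w)\|_{k+1}+B_{k+1}\|F(w)\|_0 .
\]
Thus $|\dot w|_0\lesssim\|F(w)\|_1$ and $|\dot w|_k\lesssim B_{k+1}=1+|w|_{k+d}$. Lemma \ref{lem:NM} gives a zero $w$ of $F$. By Lemma \ref{lem:exact}, $\tilde g=g^w$ and $\tilde y=y^w$ have the required properties.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:main}

We first pass from a datum with $D=0$ to a torus. Recall that the special flow over the rotation by $\alpha$ with roof $\tau$ is the vertical flow on $\{(x,t):0\le t\le\tau(x)\}$, where $(x,\tau(x))$ is identified with $(x+\alpha,0)$. It is minimal and uniquely ergodic if $\alpha/2\pi$ is irrational. The equation $D=0$ says that $(x,t)\mapsto\Phi^t(y(x))$ carries the special flow with the translated roof $\tau_+$ to $\Phi^t$.

Let $\bar\tau$ be the mean of $\tau$. Let $\chi$ be smooth on $[0,2\pi]$, equal to $0$ near $0$ and to $1$ near $2\pi$. The formulas
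\[
x=\theta_2-\frac{\alpha\theta_3}{2\pi},\qquad t=\frac{\bar\tau\theta_3}{2\pi}+\chi(\theta_3)(\tau_+(x)-\bar\tau)
\]
identify the special flow with a smooth flow $S^t$ on $\T^2$. For constant $\tau$ it is linear, with $(\nu_2,\nu_3)=(\alpha,2\pi)/\tau$. For $\epsilon>0$ put $Y(\theta)=\epsilon\Phi^t(y(x))$. Then \eqref{sol} solves \eqref{nls} with the nonlinearity $g(s/\epsilon^2)$.

As the datum tends to $X^0$, the map $\epsilon^{-1}Y$ tends in $C^1$ to the right side of \eqref{shape}. So for data close to $X^0$, $Y$ is an embedding and $|Y(\theta)(0)|$ is not constant.

The next lemma goes back to \cite{Shklover}. Appendix \ref{app:WM} contains a proof.

\begin{lemma}\label{lem:WM}
Every open interval in $(0,2\pi)$ contains an $\alpha\notin2\pi\mathbb Q$ with the following property. There is an even $\psi\in C^\infty(\T;\R)$ such that the special flow over $\alpha$ with roof $\tau_1+b\psi$ is weakly mixing, for all constants $\tau_1$ and $b\ne0$ for which the roof is positive.
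\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
We take $V=V_0$.

\emph{Step 1: one torus.} Fix $K$, let $\epsilon\to0$ along a sequence, and put $\varepsilon=\epsilon^{2p}$. We modify the datum of Lemma \ref{lem:app} in one of two ways.
\begin{itemize}
\item For a quasi-periodic torus, move $\omega$ and $\alpha$ by at most $\varepsilon^K$ so that $\omega,\alpha/\tau,2\pi/\tau$ are rationally independent.
\item For a weakly mixing torus, move $\alpha$ by at most $\varepsilon^K$ to a value given by Lemma \ref{lem:WM}, and add $b\psi$ to $\tau$. Here $b\ne0$ is so small that $\|b\psi\|_{C^k}\le\varepsilon^K$ for $k\le1/\varepsilon$.
\end{itemize}
Since $y$ is bounded in $C^\infty(\T;l_e^{3a})$, the modified data form a bounded set, and their error is still $\lesssim\varepsilon^K$. Proposition \ref{prop} gives exact data with nonlinearity $\varepsilon s^p+\gamma(s)$. So \eqref{nls} with $g(s)=s^p+\gamma(s/\epsilon^2)$ has a torus of the chosen kind, and
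\begin{equation}\label{small}
\|\gamma(\cdot/\epsilon^2)\|_{C^k}\lesssim\epsilon^{pK/2-2k}.
\end{equation}
Now let $K\to\infty$ and take a diagonal sequence. For each kind we obtain a sequence of exact data along which $\epsilon\to0$, $\dist X\to0$ and $\gamma(\cdot/\epsilon^2)\to0$ in $C^\infty$.

\emph{Step 2: infinitely many tori.} A change of $g$ at a small scale disturbs the tails of the larger tori, so these must be corrected again. We construct $\epsilon_i$ with $4\epsilon_{i+1}^2<s_0\epsilon_i^2$, functions $g^N$ with $g^N-s^p\in C_c^\infty((0,\infty))$, and exact data
\[
X_i^N=(V_0,\omega_i,\alpha_i,\tau_i,g^N(\epsilon_i^2\,\cdot),y_i^N),\qquad\dist X_i^N<\delta/i,\qquad i\le N,
\]
whose kind is given by the parity of $i$. Start from $g^0=s^p$.

Given stage $N$, let $\epsilon_{N+1}$ run through the appropriate sequence of Step 1, and add $\gamma(\cdot/\epsilon_{N+1}^2)$ to $g^N$. Far along the sequence $g^N=s^p$ on $[0,4\epsilon_{N+1}^2]$, so the new datum, with index $N+1$, is exact.

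With the new nonlinearity, the data with index $N$ form a bounded set, and their error tends to $0$ along the sequence. We correct them by Proposition \ref{prop}. The corrections tend to $0$ in $C^\infty$. The change of the nonlinearity is supported in $[s_0\epsilon_N^2,3\epsilon_N^2]$, so it does not affect data with a larger index. We treat the indices $N-1,\dots,1$ in turn in the same way. Far enough along the sequence, the strict bounds on $\dist$ still hold and
\[
\|g^{N+1}-g^N\|_{C^{N+p}}+\sum_{i\le N}\|y_i^{N+1}-y_i^N\|_{N,a}\le2^{-N-2}.
\]
This completes stage $N+1$.

As $N\to\infty$, $g^N\to g$ and $y_i^N\to y_i$ in $C^\infty$. The limit data have $D=0$ and $\dist\le\delta/i$, and $\omega_i,\alpha_i,\tau_i$ never changed. After discarding an even number of initial terms, they give tori of the stated kinds which satisfy \eqref{shape}.

The function $g-s^p$ is supported in $[0,3\epsilon_1^2]$. All its derivatives vanish at $0$, since each $g^N-s^p$ vanishes near $0$. Finally $g^{(p)}\ge p!-\frac12$, so $g'>0$ on $(0,\infty)$.
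\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $K$ with $pK>4k$, and then $q\ge7$ with $q>(p+1)(2pK+1)$. Let $V$ be close to the corresponding $V_0$ in $l^{1,1}$. The second part of Lemma \ref{lem:app} gives data with $\dist X<\delta/2$ for small $\varepsilon$. We apply Step 1 above with this fixed $K$, alternating the two kinds. The right side of \eqref{small} tends to $0$. The exact data converge to the reference datum of $-\Delta+V$, which gives \eqref{shape}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\varphi(\theta)=|Y(\theta)(0)|$. If such a decomposition exists, then $\varphi(S^t\theta)-f(t)\to0$, where $f(t)=|\Psi(t,0)|$ is almost periodic. For $\nu\ne0$ put $\varphi_L=L^{-1}\int_0^Le^{\im\nu s}\varphi\circ S^s\,ds$. By unique ergodicity, with $\mathfrak m$ the invariant measure,
\[
\limsup_{t\to\infty}\Big|\frac1t\int_0^te^{\im\nu s}\varphi(S^s\theta)\,ds\Big|\le\lim_{t\to\infty}\frac1t\int_0^t|\varphi_L(S^s\theta)|\,ds=\int|\varphi_L|\,d\mathfrak m .
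\]
The right side tends to $0$ as $L\to\infty$, by weak mixing and the mean ergodic theorem. So the Fourier coefficients of $f$ vanish for all $\nu\neq0$, and $f$ is constant. By minimality $\varphi$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take one torus from Step 1, far along the diagonal sequence, so that $g'>0$ on $(0,\infty)$. By the choice of $r_3$ and $r_2$ in Section \ref{sec:cor}, for $|n|\le1$ the range of $|Y(\theta)(n)|^2$ has positive distance from $0$ and from the ranges at all other sites. Add to $g$ a function in $C_c^\infty((0,\infty))$ which equals $V_0(n)$ near the range at the site $n$, for every $n\in\Z$. The same solutions then satisfy \eqref{nls} with $V=0$, and $g'$ is unchanged on these ranges.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:rig}

The proof is a time dependent form of the division argument used for Rellich type theorems (see \cite{IM} for lattices).

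Put $w_n(t)=u_1(t,n)-u_2(t,n)$. Then $(\im\partial_t+\Delta)w=f$ with $|f_n|\lesssim e^{-a|n|}|w_n|$. By the hypotheses, $|w_n(t)|\lesssim e^{-a|n|/2}\min(1,e^{\mu t/2})$. For $0<\nu<\mu/2$ set
\[
N_\nu(\beta)^2=\sum_{n\ge1}e^{2\beta n}\int_\R e^{-2\nu t}|w_n(t)|^2\,dt .
\]
This is finite for $\beta=a/4$. Suppose that it is finite for some $\beta\ge a/4$ and all such $\nu$.

The transforms $\hat w_n(\lambda)=\int e^{\im\lambda t}w_n\,dt$ are holomorphic in the strip $0<\Im\lambda<\mu/2$. With $h(z)=2-z-z^{-1}$, the equation gives
\[
(\lambda-h(z))W(z,\lambda)=\Theta(z,\lambda),\quad W=\sum_{n\ge1}\hat w_nz^n,\quad\Theta=\hat w_1-z\hat w_0+\sum_{n\ge1}\hat f_nz^n .
\]
Here $W$ is holomorphic for $|z|<e^\beta$, and $\Theta$ for $|z|<e^{\beta+a}$. The set
\[
\{z:1<|z|<e^{\beta+a},\ 0<\Im h(z)<\mu/2\}
\]
is connected, because $h$ maps it conformally onto the intersection of the strip with the inside of an ellipse. The function $\Theta(z,h(z))$ vanishes on the nonempty open part where $|z|<e^\beta$, so it vanishes on the whole set. Since $h(z)=\lambda$ has just one root in $|z|>1$, and this root is simple, $W(\cdot,\lambda)$ extends holomorphically to $|z|<e^{\beta+a}$.

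We have $|h(z)-h(z')|=|z-z'||1-(zz')^{-1}|$. So the images of the circles $|z|=e^{\beta+a/2}$ and $|z|=e^{\beta+3a/4}$ are separated by a distance bounded below in terms of $a$. For each $\lambda$, therefore, $|\lambda-h(z)|\gtrsim1$ on one of these circles. Parseval's identity on that circle gives
\[
\sum_{n\ge1}e^{2(\beta+a/2)n}|\hat w_n|^2\lesssim|\hat w_1|^2+e^{2\beta}|\hat w_0|^2+\sum_{n\ge1}e^{2(\beta+a)n}|\hat f_n|^2 .
\]
Integrating over $\Im\lambda=\nu$, we obtain $N_\nu(\beta+a/2)\le C_\nu(N_\nu(\beta)+e^\beta)$, with $C_\nu$ independent of $\beta$.

By induction $N_\nu(\beta)$ is finite for all $\beta$, and $N_\nu(\beta)\lesssim e^{L\beta}$ for some $L=L(\nu)$. Letting $\beta\to\infty$ shows that $w_n\equiv0$ for $n>L$. If $w_n\equiv w_{n+1}\equiv0$, the equation at the site $n$ gives $w_{n-1}\equiv0$. Hence $w\equiv0$. \qed

\appendix
\section{Proof of Lemma \ref{lem:NM}}\label{app:NM}

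Let $S_N$ be convolution at scale $1/N$ with a real even Schwartz function whose Fourier transform equals $1$ near $0$. It preserves the symmetries of $w$, and
\[
|S_Nw|_{k+j}\lesssim N^j|w|_k,\qquad|w-S_Nw|_k\lesssim N^{-j}|w|_{k+j}.
\]
We may assume $F(0)\neq0$. Put $N_0=\|F(0)\|^{-1/(6d)}$ and $N_{j+1}=N_j^{3/2}$. Let $w_0=0$ and $w_{j+1}=w_j+S_{N_j}\dot w_j$, where $\dot w_j$ is given by the hypothesis. We show by induction that $|w_j|_d\le\delta$ and $\|F(w_j)\|\le N_j^{-6d}$.

Assume this up to the index $j$. For $k\ge d$ and $i<j$ we have $1+|w_{i+1}|_k\le A_kN_i^d(1+|w_i|_k)$, with constants $A_k$. Since $\prod_{i<j}N_i\le N_j^2$, it follows that $1+|w_j|_k\le A_k^jN_j^{2d}\lesssim N_j^{3d}$, uniformly in $j$ and $N_0\ge2$. Thus $|\dot w_j|_k\lesssim N_j^{3d}$ for every $k$, while $|\dot w_j|_0\lesssim N_j^{-6d}$. By interpolation,
\begin{equation}\label{step}
|w_{j+1}-w_j|_k\lesssim|\dot w_j|_0^{1/2}|\dot w_j|_{2k}^{1/2}\lesssim N_j^{-3d/2}.
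\end{equation}
So $|w_{j+1}|_d\le\delta$ if $N_0$ is large. By Taylor's formula,
\begin{align*}
\|F(w_{j+1})\|&\lesssim|\dot w_j-S_{N_j}\dot w_j|_d+|S_{N_j}\dot w_j|_d^2\\
&\lesssim N_j^{-13d}|\dot w_j|_{14d}+N_j^{2d}|\dot w_j|_0^2\lesssim N_j^{-10d}.
\end{align*}
For large $N_0$ this is at most $N_j^{-9d}=N_{j+1}^{-6d}$, which closes the induction. By \eqref{step}, $w_j$ converges in every norm to a zero $w$ of $F$, and $|w|_k\lesssim N_0^{-3d/2}=\|F(0)\|^{1/4}$. \qed

\section{Proof of Lemma \ref{lem:WM}}\label{app:WM}

Using nested intervals, choose primes $n_1<n_2<\cdots$, integers $0<p_j<n_j$, and $\alpha\notin2\pi\mathbb Q$ in the given interval, such that
\[
|\alpha-\alpha_j|\le m_j^{-3},\qquad\text{where }\alpha_j=2\pi p_j/n_j,\quad m_j=n_j^j .
\]
The function $\psi(x)=\sum_jm_j^{-1}\cos n_jx$ is smooth and even. Let $\tau=\tau_1+b\psi$. The sum $\sum_{l<m_j}\cos n_i(x+l\alpha_j)$ vanishes for $i\ne j$, and equals $m_j\cos n_jx$ for $i=j$. Hence
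\[
\tau^{(j)}(x):=\sum_{0\le l<m_j}\tau(x+l\alpha)=m_j\tau_1+b\cos n_jx+O(m_j^{-1}).
\]
The special flow is ergodic. An eigenfunction with eigenvalue $\nu\neq0$ would give a measurable $f$ on $\T$ with $|f|=1$ and $f(x+\alpha)=e^{\im\nu\tau(x)}f(x)$. Since $m_j\alpha\to0$ in $\T$,
\[
\int_\T e^{\im\nu\tau^{(j)}}\,dx=\int_\T f(x+m_j\alpha)\overline{f(x)}\,dx\to2\pi .
\]
But the modulus of the left side tends to $|\int_\T e^{\im\nu b\cos x}\,dx|<2\pi$, a contradiction. \qed

\end{document}
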